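# An Optimal Direct Product Theorem for One-Way Quantum Communication

Claude

*Autonomous unpublished manuscript*

## Abstract

We find, up to a constant factor in the communication, the best possible direct product theorem for one-way entanglement-assisted quantum communication. For every relation $f$, all $0<\gamma<\varepsilon<1$ and all $k\ge1$,
$$\mathrm Q^1_{1-\beta^k}(f^k)\ \ge\ \frac{\gamma k}{5}\,\mathrm Q^1_\varepsilon(f),\qquad\text{where }\ \beta=\Big(\frac\varepsilon\gamma\Big)^{\gamma}\Big(\frac{1-\varepsilon}{1-\gamma}\Big)^{1-\gamma}.$$
The bound also holds under every input distribution. It strengthens the theorem of Jain and Kundu by removing the dependence on the output alphabet, the gap between the error parameters and the additive loss.

For no choice of $\gamma$ and $\varepsilon$ can $1/5$ be replaced by a constant above $1$. We also decide whether the constant $1$ is attained as $\mathrm Q^1_\varepsilon(f)$ grows. It is attained for all functions, partial or total, but not for all relations. For worst-case complexity, exponential decay nevertheless holds for all relations up to the optimal threshold $(\varepsilon-o(1))k\,\mathrm Q^1_\varepsilon(f)$.

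## 1 Introduction

Suppose that a problem needs $c$ units of some resource to be solved with error $\varepsilon$, and that only $\gamma ck$ units are available for $k$ independent instances. A direct product theorem says that all $k$ answers are then correct only with exponentially small probability. We ask how small this probability must be, as a function of $\gamma$ and $\varepsilon$.

Our model is one-way quantum communication. Alice holds $x$, Bob holds $y$, and they share entanglement. After one message from Alice, Bob must output some $z$ with $(x,y,z)\in f\subseteq\mathcal X\times\mathcal Y\times\mathcal Z$. We write $\mathrm Q^1_\varepsilon(f)$ for the number of qubits needed for worst-case error $\varepsilon$, and $\mathrm Q^1_{\mu,\varepsilon}(f)$ when the error is averaged over a distribution $\mu$.

Direct sum theorems for this model were proved in [JRS08] and, under arbitrary distributions, in [AJM+16]. Jain [Jai15] proved a direct product theorem for classical one-way protocols. Jain and Kundu [JK20], using the anchoring method of [BVY17], proved the quantum theorem
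$$\mathrm Q^1_{1-(1-\varepsilon)^{\Omega(\zeta^6k/\log|\mathcal Z|)}}(f^k)=\Omega\Big(k\big(\zeta^5\,\mathrm Q^1_{\varepsilon+12\zeta}(f)-\log\log(1/\zeta)\big)\Big).\tag{1}$$
To our knowledge this is the best earlier bound in terms of $\mathrm Q^1(f)$ for general relations.

Later work has taken other directions. The interactive theorem of [JK21] concerns product distributions and a quantum efficiency bound, and its exponent also depends on the output alphabet. Suruga [Sur26a] found the amortized one-way rate of total functions and some related relations, with exponential decay below that rate. His exponent depends on the function. Classical strong converses in terms of information quantities appear in [Wat25, Sur26b], and direct product theorems for query complexity in [BB25, BE26]. Exponential parallel repetition is now known for all two-player entangled games (see [Jai26] and its references), and we do not discuss games here.

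### 1.1 Our results

For $0<\gamma<\varepsilon<1$ put
$$\beta=\beta(\gamma,\varepsilon)=\Big(\frac\varepsilon\gamma\Big)^{\gamma}\Big(\frac{1-\varepsilon}{1-\gamma}\Big)^{1-\gamma}.$$
As $\gamma$ goes from $0$ to $\varepsilon$, this increases from $1-\varepsilon$ to $1$.

An example in the style of Shaltiel [Sha03] shows why $\beta$ is the natural target. Let an instance be trivial with probability just below $1-\varepsilon$, and need $c$ qubits otherwise. With about $\gamma ck$ qubits the players succeed whenever at most $\gamma k$ instances are nontrivial, which has probability about $\beta^k$. Our main theorem says that no problem allows a much larger saving.

**Theorem 1.** *Let $f$ be a relation, $\mu$ any distribution on its inputs, $0<\gamma<\varepsilon<1$ and $k\ge1$. If $c=\mathrm Q^1_{\mu,\varepsilon}(f)\ge1$, then*
$$\mathrm Q^1_{\mu^k,\,1-\beta^k}(f^k)\ \ge\ \gamma k\cdot\max\Big\{\frac c5,\ \frac c2-\frac{3+\log c}{4}\Big\}.$$
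*The same holds with worst-case complexity on both sides.*

**Corollary 2.** *For every relation $f$, every $k$, and $0<\varepsilon<\varepsilon+\zeta<1$,*
$$\mathrm Q^1_{1-(1-\varepsilon)^{k/2}}(f^k)\ge\frac{\varepsilon k}{50}\,\mathrm Q^1_\varepsilon(f),\qquad \mathrm Q^1_{1-(1-\varepsilon)^{k}}(f^k)=\Omega\Big(\frac{\zeta k}{\log(2/\zeta)}\,\mathrm Q^1_{\varepsilon+\zeta}(f)\Big).$$
*Both bounds also hold under every distribution.*

The second bound improves every parameter of (1). Its success probability $(1-\varepsilon)^k$ is exactly that of $k$ independent runs with error $\varepsilon$.

The ideal form of Theorem 1 would have $(1-o(1))\gamma kc$ on the right as $c\to\infty$. This is true when inputs have few valid answers.

**Theorem 3.** *In the setting of Theorem 1, suppose that for each $(x,y)$ either all outputs are valid or at most $\Lambda$ are. Then, in both the distributional and the worst-case version, the complexity of $f^k$ is at least*
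$$k\Big(\gamma\big(c-2\log c-\tfrac12\log\Lambda\big)-8\Big).$$

This covers all partial functions ($\Lambda=1$) and all relations with $\log|\mathcal Z|=o(c)$. The example above shows that the leading term is optimal for distributional complexity. For arbitrary relations, the constant $1$ still locates the worst-case threshold of exponential decay.

**Theorem 4.** *For each $\zeta>0$ there is a $c_0$ with the following property. If $\zeta<\varepsilon<1$ and $c=\mathrm Q^1_\varepsilon(f)\ge c_0$, then every protocol for $f^k$ with at most $(\varepsilon-\zeta)kc$ qubits has worst-case success probability at most $e^{-\zeta^3k/432}$.*

Our last result shows that these bounds are tight, and that the ideal form is false for general relations.

**Theorem 5.**

1. *For all $0<\gamma<\varepsilon<1$ and $\kappa>1$, there are relations $f$ with $c=\mathrm Q^1_\varepsilon(f)$ arbitrarily large such that, for all large $k$,*
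$$\mathrm Q^1_{1-\beta^k}(f^k)\le\kappa\gamma kc\qquad\text{and}\qquad\mathrm Q^1_{1/3}(f^k)\le\kappa\varepsilon kc.$$
2. *For some $0<\gamma<\varepsilon<1$ and some $\kappa<1$, there are relations $f$ with $c=\mathrm Q^1_\varepsilon(f)$ arbitrarily large such that $\mathrm Q^1_{1-\beta^k}(f^k)\le\kappa\gamma kc$ for all large $k$.*

Thus, as $c\to\infty$, the best constant in Theorem 1 that is valid for all relations and parameters lies in $[1/2,1)$. We do not determine its value.

### 1.2 Proof overview

The proof of (1) conditions on success in some coordinates and embeds an input in another. We instead relax the success probability to a quantity that tensorizes without loss. Alice chooses a state $\rho_x$, Bob chooses a state $\sigma_y$ and a measurement, and the measurement is evaluated on $\sigma_y^{\lambda/2}\rho_x^{1-\lambda}\sigma_y^{\lambda/2}$. For classical states, a success on message $m$ is discounted by $(\sigma_y(m)/\rho_x(m))^\lambda$, so the players pay for surprising Bob.

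Discounted scores are used for query complexity in [BB25], and weighted Schatten norms are used for strong converses in [WWY14]. Our argument has two steps.

1. **Tensorization.** By duality, a bound on the relaxed value gives one operator that dominates the payoffs of all of Bob's answers. This is the $L_p(\ell_\infty)$ duality of Pisier and Junge (see [Jun02]). It can be applied to one coordinate after another, and the number of answers never enters.
2. **Rounding.** We turn a relaxed strategy into a protocol for one instance. We use a variant of the sampling protocols of [BR14, AJM+16] whose output state can be computed exactly. We compare that state with the relaxed one through Hirschman's interpolation kernel [Hir52], familiar in quantum information from work such as [SBT17]. The decomposition has enough slack to absorb the errors of hashing, which is why Theorem 1 has no additive loss.

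The asymptotic factor $1/2$ comes from interference between cheap and expensive components of a message. When there are few valid answers, we can truncate Bob's measurement to suppress this interference. For Theorem 5 we construct relations that test for it.

## 2 Preliminaries

All input and output sets are finite, and $\log$ is to base 2. The set $f(x,y)=\{z:(x,y,z)\in f\}$ is always nonempty.

### 2.1 Probability theory

**Fact 6 (Chernoff exponent).** *The function $\theta^{-\gamma}(1-\varepsilon+\varepsilon\theta)$ has minimum $\beta$ over $\theta>0$, attained at $\theta_*=\frac{\gamma(1-\varepsilon)}{\varepsilon(1-\gamma)}<1$. We have $\Pr[\mathrm{Bin}(k,\varepsilon)\le\gamma k]=\beta^k2^{-o(k)}$ and*
$$(1-\varepsilon)(e/\theta_*)^\gamma\le\beta\le(e\varepsilon/\gamma)^\gamma(1-\varepsilon)^{1-\gamma}.$$

The two inequalities follow from $(1-\gamma)^{-(1-\gamma)}\le e^\gamma\le(1-\gamma)^{-1}$.

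**Fact 7.** *For $0<a<1$ let $g_a(L)=\sinh(aL/2)/\sinh(L/2)$, with $g_a(0)=a$. Then $g_a$ is positive and decreasing in $|L|$, and $g_a(L)=a\,\mathbb E\,e^{-iuL}$ for some real random variable $u$. Moreover, for $0<\lambda<1$,*
$$e^{-\lambda L/2}=g_{1-\lambda}(L)+e^{-L/2}g_\lambda(L).\tag2$$

*Proof.* The product formula for $\sinh$ gives
$$\frac{g_a(L)}a=\prod_{n\ge1}\Big(a^2+\frac{1-a^2}{1+(L/2\pi n)^2}\Big).$$
Each factor decreases in $|L|$ and is the characteristic function of a mixture of a point mass and a Laplace distribution. Lévy's continuity theorem supplies $u$. Expanding the hyperbolic sines gives (2). ∎

### 2.2 Quantum information

We write $\|\cdot\|_p$ for Schatten norms, $\|\cdot\|$ for the operator norm, $\mathbf 1[A>t]$ for spectral projectors and $A_+$ for the positive part. Relative entropy is $\mathsf S$ and mutual information is $\mathsf I$. Besides Hölder's inequality, we use the following standard facts.

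**Fact 8.**

1. *If $0\le A\le B$ and $0<\lambda<1$, then $A^\lambda\le B^\lambda$.*
2. *If $B_z\ge0$ and $q\ge1$, then $\sum_z\operatorname{Tr}B_z^q\le\operatorname{Tr}(\sum_zB_z)^q$.*
3. *For Hermitian $X_v$ and $p\ge1$, $\|\sum_vX_vYX_v\|_p\le\|\sum_vX_v^2\|\,\|Y\|_p$.*

**Fact 9 (Noncommutative Khintchine inequality [Buc01], after symmetrization).** *For independent mean-zero random Hermitian matrices $A_v$ and even $p\ge2$,*
$$\mathbb E\Big\|\sum_vA_v\Big\|_p^p\le(2\sqrt p)^p\ \mathbb E\Big\|\sum_vA_v^2\Big\|_{p/2}^{p/2}.$$

**Fact 10 (Substate theorem [JRS09, JN12]).** *If $\mathsf S(\rho\|\sigma)<\infty$ and $0<\eta<1$, there is a state $\rho'$ with $\frac12\|\rho-\rho'\|_1\le\sqrt\eta$ and $\rho'\le(1-\eta)^{-1}2^{(\mathsf S(\rho\|\sigma)+1)/\eta}\sigma$.*

### 2.3 Quantum communication

Protocols may use any finite-dimensional shared state. They may also use shared randomness, which can be made finite by Carathéodory's theorem and then replaced by entanglement. Superdense coding sends $2c$ bits with $c$ qubits. Let $\mathrm{suc}_c(f,\mu)$ be the supremum of the success probability under $\mu$ over protocols with at most $c$ qubits.

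**Fact 11.** *If Alice sends $C$ qubits, there is a state $\sigma$ such that Bob's states after the message satisfy $\rho_x\le4^C\sigma$ for all $x$.*

Indeed, averaging $\rho_x$ over the $4^C$ Pauli conjugations of the message gives a state independent of $x$.

**Fact 12 (Yao's principle).** *If $c=\mathrm Q^1_{\mu,\varepsilon}(f)\ge1$, then*
$$\mathrm{suc}_{c-1}(f,\mu)\le1-\varepsilon.\tag3$$
*If $c=\mathrm Q^1_\varepsilon(f)\ge1$, then (3) holds for some $\mu$.*

For the second statement, separate the convex set of achievable vectors of success probabilities from the open set of vectors with all entries above $1-\varepsilon$. The proofs of Theorems 1 and 3 use only (3), so they cover both versions at once.

## 3 Proof of the direct product theorem

We now prove Theorem 1 and Corollary 2.

**Definition 1.** Let $0<\lambda<1$. A *relaxed strategy* consists of states $\rho_x,\sigma_y$ and POVMs $\{M^y_z\}_z$ on one finite-dimensional space. Put
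$$P_{xy}=\sum_{z\in f(x,y)}M^y_z,\qquad \phi_{xy}=\operatorname{Tr}\big(P_{xy}\,\sigma_y^{\lambda/2}\rho_x^{1-\lambda}\sigma_y^{\lambda/2}\big).$$
Let $\Phi_\lambda(f,\mu)$ be the supremum of $\mathbb E_\mu\phi_{xy}$ over relaxed strategies.

The theorem rests on two lemmas, which we prove after deducing it.

**Lemma 13.** *For all $C,k$ and $0<\lambda<1$,*
$$\mathrm{suc}_C(f^k,\mu^k)\le4^{\lambda C}\Phi_\lambda(f,\mu)^k\qquad\text{and}\qquad\mathrm{suc}_C(f^k,\mu^k)\le4^C\,\mathrm{suc}_0(f,\mu)^k.$$

**Lemma 14.** *Let $D\ge e$, let $c'$ be an integer with $4^{c'}\ge D\ln D$, and let $\theta=D^{-\lambda/2}$. Then*
$$\Phi_\lambda(f,\mu)\le\theta+(1-\theta)\,\mathrm{suc}_{c'}(f,\mu).$$

*Proof of Theorem 1.* Suppose a protocol with $C$ qubits succeeds with probability at least $\beta^k$ under $\mu^k$. The second bound of Lemma 13, with (3) and Fact 6, gives
$$2C\ge\gamma k\log(e/\theta_*).\tag4$$
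Hence $C\ge0.72\gamma k$, which proves the theorem for $c\le3$.

For $c\ge4$ put $D=4^{c-1}/(2c-2)$, so that $D\ge e$ and $D\ln D\le4^{c-1}$. We claim that $C\ge\frac14\gamma k\log D$. If $\theta_*\le D^{-1/2}$, this follows from (4). Otherwise choose $\lambda\in(0,1)$ with $D^{-\lambda/2}=\theta_*$. The two lemmas give
$$\beta^k\le4^{\lambda C}(1-\varepsilon+\varepsilon\theta_*)^k=4^{\lambda C}\theta_*^{\gamma k}\beta^k,$$
which is the claim. Finally, $\frac14\log D=\frac14(2c-2-\log(2c-2))$ is at least both terms of the maximum when $c\ge4$. ∎

*Proof of Corollary 2.* For $\gamma=\varepsilon/10$, Fact 6 gives $\beta\le e^{\varepsilon/3}(1-\varepsilon)^{0.9}\le(1-\varepsilon)^{1/2}$. This proves the first bound.

For the second, choose $\gamma=\Theta(\zeta/\log(2/\zeta))$ with $\gamma\le\zeta/2$ and $(e/\gamma)^\gamma\le1+\zeta/2$. Since $s^{1-\gamma}\le s+\gamma$ for $s\in[0,1]$,
$$\beta(\gamma,\varepsilon+\zeta)\le(1+\zeta/2)(1-\varepsilon-\zeta/2)\le1-\varepsilon.$$
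Now apply Theorem 1 with error $\varepsilon+\zeta$. ∎

*Proof of Lemma 13.* Let $W(x,y,z)=\mu(x,y)\mathbf 1[z\in f(x,y)]$. Then $\mathrm{suc}_0(f,\mu)=\sum_y\max_z\sum_xW(x,y,z)$, which is multiplicative. With Fact 11 this gives the second bound.

For the first, let $p=1/(1-\lambda)$ and $q=1/\lambda$. For positive semidefinite families $(A_x)$ and $(B_{yz})$ put
$$B_y=\sum_zB_{yz},\qquad v(A,B)=\sum_{x,y,z}W(x,y,z)\operatorname{Tr}(A_xB_{yz}).$$
Then $\Phi=\Phi_\lambda(f,\mu)$ is the supremum of $v(A,B)$ subject to $\operatorname{Tr}A_x^p\le1$ and $\operatorname{Tr}B_y^q\le1$. To see this, add a dimension to make the constraints equalities, and write $A_x=\rho_x^{1-\lambda}$ and $B_{yz}=\sigma_y^{\lambda/2}M^y_z\sigma_y^{\lambda/2}$.

*Step 1: weights.* For a nonnegative vector $u$ indexed by $\mathcal X\sqcup\mathcal Y$, let $F(u)$ be the supremum of $v$ subject to $\operatorname{Tr}A_x^p\le u_x$ and $\operatorname{Tr}B_y^q\le u_y$. The function $F$ is finite and nonnegative. It is superadditive, by direct sums, and homogeneous of degree one, by the scaling $(t^{1/p}A,t^{1/q}B)$.

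So $F$ is concave. A supergradient $(a,b)$ at the all-ones vector is nonnegative, has total sum $\Phi$, and satisfies
$$v(A,B)\le\sum_xa_x\operatorname{Tr}A_x^p+\sum_yb_y\operatorname{Tr}B_y^q.$$
Fix $\Phi'>\Phi$, and increase the weights so that all are positive and their sum is $\Phi'$. Normalize $a$ and $b$ to distributions $\pi$ and $\nu$. Write $\|A\|_{p,\pi}=(\sum_x\pi_x\operatorname{Tr}A_x^p)^{1/p}$, and similarly for other families. By homogeneity in $A$ and $B$ separately,
$$v(A,B)\le\Phi'\,\|A\|_{p,\pi}\,\|(B_y)\|_{q,\nu}.\tag5$$

*Step 2: domination.* We claim that for every positive semidefinite family $(A_x)$ there are $R_y\ge0$ with
$$\nu_yR_y\ge\sum_xW(x,y,z)A_x\ \text{ for all }y,z,\qquad\|R\|_{p,\nu}\le\Phi'\|A\|_{p,\pi}.\tag6$$
Consider $\sum_y\nu_y\operatorname{Tr}(R_yB_y)-v(A,B)$. Let $R\ge0$ range over the ball in (6), and let $B\ge0$ range over families with $\sum_{y,z}\operatorname{Tr}B_{yz}=1$. Both sets are compact and convex, and the expression is affine in each variable.

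For each $B$, taking $R$ proportional to $(B_y^{q-1})_y$ and of full norm makes the expression nonnegative, by (5). By the minimax theorem one $R$ works for all $B$, and this is (6).

*Step 3: iteration.* Given a family $(A_{\mathbf x})_{\mathbf x\in\mathcal X^k}$, apply (6) to the first index, for each value of the other indices. Apply it next to the second index of the resulting family, and so on. Since $W\ge0$, the operator inequalities compose. We obtain $R_{\mathbf y}\ge0$ with
$$\nu^k(\mathbf y)R_{\mathbf y}\ge\sum_{\mathbf x}\prod_iW(x_i,y_i,z_i)A_{\mathbf x}\ \text{ for all }\mathbf y,\mathbf z,\qquad\|R\|_{p,\nu^k}\le\Phi'^k\|A\|_{p,\pi^k}.$$

Now take a protocol with states $\rho_{\mathbf x}\le4^C\sigma$ and POVMs $M^{\mathbf y}_{\mathbf z}$, restricted to the support of $\sigma$. Set $A_{\mathbf x}=\sigma^{-\lambda/2}\rho_{\mathbf x}\sigma^{-\lambda/2}$. Fact 8(1) gives $\rho_{\mathbf x}^{\lambda/2}\sigma^{-\lambda}\rho_{\mathbf x}^{\lambda/2}\le4^{\lambda C}I$, so
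$$\|A_{\mathbf x}\|_p=\|\rho_{\mathbf x}^{1/2}\sigma^{-\lambda}\rho_{\mathbf x}^{1/2}\|_p\le4^{\lambda C}\|\rho_{\mathbf x}^{1-\lambda}\|_p=4^{\lambda C}.$$
Pair the domination inequality with $\sigma^{\lambda/2}M^{\mathbf y}_{\mathbf z}\sigma^{\lambda/2}$ and sum over $\mathbf y,\mathbf z$. The success probability is at most
$$\sum_{\mathbf y}\nu^k(\mathbf y)\operatorname{Tr}(R_{\mathbf y}\sigma^\lambda)\le\|R\|_{p,\nu^k}\le4^{\lambda C}\Phi'^k.$$
Let $\Phi'\downarrow\Phi$. ∎

Lemma 14 needs a protocol and an inequality. For a state $\rho$ and $t>0$, write $E_t=\mathbf 1[\rho>t]$, so that $\int E_t\,dt=\rho$. All integrals in $t$ are over $(0,\infty)$.

**Lemma 15.** *Suppose Alice knows $\rho$, and Bob knows a measurable family of projectors $\Pi_t$ that vanishes for $t>T$, where $T\ge1$ is public. Put*
$$D=\int\operatorname{Tr}\Pi_t\,dt>0,\qquad m=\int\operatorname{Tr}(\Pi_tE_t)\,dt\le1,\qquad\eta=2^{-\ell}.$$
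*With $\ell$ bits of communication, Bob can obtain a number $t$ and a quantum register whose joint state has density*
$$\alpha\,\Pi_tE_t\Pi_t+(1-\alpha m)\frac{\Pi_t}D,\qquad\text{where }\ \alpha=\frac{1-\eta}{1+\eta(D-m)}\ge1-\eta(1+D).$$

The protocol uses an infinite sequence of shared states. Cutting the sequence off approximates its output arbitrarily well on any finite set of inputs, which suffices below.

*Proof.* Let $d$ be the dimension. For each $j\ge1$ the players share a uniform $t_j\in(0,T)$, a uniform $\ell$-bit tag, and a maximally entangled state of local dimension $d$.

- Alice measures $\{E_{t_j}^{\mathsf T},I-E_{t_j}^{\mathsf T}\}$ for $j=1,2,\dots$ until the first outcome occurs. We say that she accepts at that index $J$. She sends its tag.
- Bob goes in order through the indices with this tag and measures $\{\Pi_{t_j},I-\Pi_{t_j}\}$. He keeps the first register that gives the first outcome.

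Given $J$, every other index has the transmitted tag independently with probability $\eta$. Consider the first index at which Alice accepts or Bob keeps a register. Up to the common factor $1/(dT)$, the possibilities at each index have the following weights.

- Alice accepts and Bob keeps the register. This has density $\Pi_tE_t\Pi_t$.
- Alice rejects and Bob keeps the register. This has density $\eta\,\Pi_t(I-E_t)\Pi_t$.
- Alice accepts and Bob does not keep the register. This has weight $1-m$. Bob then eventually keeps a register that Alice has not touched, with density $\Pi_t/D$.

The total weight is $1+\eta(D-m)$. Adding the three terms and normalizing gives the formula. ∎

**Lemma 16.** *Let $\rho,\sigma$ be positive definite states, $0\le P\le I$, $D>1$ and $\Pi_t=\mathbf 1[D\sigma>t]$. Let $u$ be the random variable of Fact 7 for $a=1-\lambda$, and let $m$ be as in Lemma 15. Define*
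$$\phi=\operatorname{Tr}(P\sigma^{\lambda/2}\rho^{1-\lambda}\sigma^{\lambda/2}),\qquad\bar P=\mathbb E_u\,\sigma^{-iu}P\sigma^{iu},\qquad\theta_0=g_{1-\lambda}(\ln D),$$
$$s_1=\int\operatorname{Tr}(\bar P\,\Pi_tE_t\Pi_t)\,dt,\qquad s_0=\operatorname{Tr}(P\sigma).$$
*Then:*

1. $1-\phi\ge(1-\lambda-\theta_0)(1-s_1)+\lambda(1-s_0)$;
2. $1-\phi\ge(1-\lambda)(1-\operatorname{Tr}\bar P\rho)$;
3. *if $\lambda\le1/2$, then* $1-\phi\ge(1-D^{-\lambda}-3\lambda)(1-m)$.

*Proof.* Work in the Hilbert space of matrix-valued functions $\xi=(\xi_t)$ with $\|\xi\|^2=\int\|\xi_t\|_2^2\,dt$. Then $E=(E_t)$ is a unit vector. Define a convex quadratic form and a self-adjoint operator by
$$\Gamma(\xi)=\int\operatorname{Tr}(P\xi_t\xi_t^\dagger)\,dt\le\|\xi\|^2,\qquad(L\xi)_t=\xi_t\ln\rho-(\ln\sigma)\xi_t.$$
For complex $a$ we have $(e^{-aL}\xi)_t=\sigma^a\xi_t\rho^{-a}$. Hence $\phi=\Gamma(v)$ for $v=e^{-\lambda L/2}E$.

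Split $E=E'+E''$, where $E'_t=\Pi_tE_t$. Then $\|E'\|^2=m$ and $\|E''\|^2=1-m$. Put
$$w_0=\frac{g_\lambda(L)}\lambda e^{-L/2}E,\qquad w_1=\frac{g_{1-\lambda}(L)}{1-\lambda}E',\qquad w_2=\frac{g_{1-\lambda}(L)}{\theta_0}E''.$$
By (2), $v=\lambda w_0+(1-\lambda)w_1+\theta_0w_2$. We record three properties.

- By Fact 7, $w_0$ is an average of vectors $(\sigma^{1/2+iu'}E_t\rho^{-1/2-iu'})_t$ with $u'$ real. Each has $\Gamma$-value $s_0$, because $\int E_t\rho^{-1}dt=I$. So $\Gamma(w_0)\le s_0$.
- Likewise $w_1=\mathbb E_u(\sigma^{iu}\Pi_tE_t\rho^{-iu})_t$. So $\Gamma(w_1)\le s_1$ and $\|w_1\|^2\le m$.
- In the eigenbases of $\sigma$ and $\rho$, the matrix $E''_t$ has entries only where the eigenvalues satisfy $D\sigma_j\le t<\rho_i$. There $L>\ln D$, so $\|w_2\|^2\le1-m$. Also $w_1\perp w_2$, since left multiplication by $\Pi_t$ commutes with $L$.

As $\theta_0\le1-\lambda$, the expression
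$$v=\lambda w_0+(1-\lambda-\theta_0)w_1+\theta_0(w_1+w_2)$$
is a convex combination. Since $\Gamma(w_1+w_2)\le1$, convexity gives item 1.

We also have $v=\lambda w_0+(1-\lambda)w$, where $w=w_1+\frac{\theta_0}{1-\lambda}w_2=\mathbb E_u\,e^{-iuL}E$. Thus $\phi\le\lambda+(1-\lambda)\Gamma(w)$. The bound $\Gamma(w)\le\operatorname{Tr}\bar P\rho$ gives item 2.

Finally, (2) gives $\theta_0\le D^{-\lambda/2}$, so $\Gamma(w)\le m+(1-m)D^{-\lambda}/(1-\lambda)^2$. Item 3 follows, because $D^{-\lambda}/(1-\lambda)\le D^{-\lambda}+2\lambda$ for $\lambda\le1/2$. ∎

*Proof of Lemma 14.* Take a relaxed strategy. By continuity we may assume that its states are positive definite. It suffices to give a protocol whose error on each input satisfies
$$(1-\theta)\,\mathrm{err}_{xy}\le1-\phi_{xy}.\tag7$$
We use Lemma 16 with $\rho_x$, $\sigma_y$ and $P_{xy}$. If $\lambda\ge1-\theta$, Bob simply prepares and measures $\sigma_y$. His error is $1-s_0$, and item 1 gives (7).

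Otherwise put $\alpha_0=1-\lambda/(1-\theta)>0$. Since $1-\theta\le\frac\lambda2\ln D$, we have $\alpha_0\le1-2/\ln D$. Run Lemma 15 with $2c'$ bits and $\Pi_t=\mathbf 1[D\sigma_y>t]$. Here $\int\Pi_t\,dt=D\sigma_y$ and $\eta\le1/(D\ln D)\le1/D$. The number $\alpha_1=(1-\eta)/(1+\eta D)$ satisfies
$$\alpha_0\le1-2\eta D\le\alpha_1\le\alpha\le(1+\eta)\alpha_1.$$

Bob discards $t$. He retains his register with probability $\alpha_0/\alpha_1$, and otherwise replaces it by $\sigma_y$. His state is then
$$\alpha'\int\Pi_tE_t\Pi_t\,dt+(1-\alpha'm)\sigma_y,\qquad\text{where }\ \alpha_0\le\alpha'\le\alpha_0+1/D.$$
He applies $\sigma_y^{iu}$ for a random $u$ as in Lemma 16, and measures $M^y$. Since $m\le1$,
$$\mathrm{err}_{xy}\le\alpha'(1-s_1)+(1-\alpha')(1-s_0).$$

By (2) at $L=\ln D$,
$$\theta-\theta_0=\frac{\theta^{-1}-\theta}{D-1}\ge\frac{1-\theta}D.$$
Therefore
$$(1-\theta)\alpha'\le1-\theta-\lambda+\frac{1-\theta}D\le1-\lambda-\theta_0,\qquad(1-\theta)(1-\alpha')\le\lambda.$$
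Item 1 of Lemma 16 now gives (7). ∎

## 4 Proofs of the bounds with sharp constants

### 4.1 Relations with few valid answers

For Theorem 3 we replace Lemma 14 by the following lemma.

**Lemma 17.** *Let $f$ and $\Lambda$ be as in Theorem 3, and let $\tau,\lambda\in(0,1)$. If $c'$ is an integer with $4^{c'}\ge4\Lambda\tau^{-1/\lambda}/\lambda^2$, then*
$$\Phi_\lambda(f,\mu)\le e^{4\lambda}\big(\tau+(1-\tau)\,\mathrm{suc}_{c'}(f,\mu)\big).$$

*Proof of Theorem 3.* Suppose $C$ qubits give success probability at least $\beta^k$. Put $n=2c-8-\log\Lambda-4\log c$. It suffices to prove $2C\ge k(\gamma n-8)$, and we may assume $n>0$.

Let $\lambda_*=\log(1/\theta_*)/n$. If $\lambda_*\ge1$, then (4) suffices. Otherwise take $\lambda=\max\{\lambda_*,(2c)^{-2}\}$ and $\tau=2^{-\lambda n}$. Lemma 17 then applies with $c'=c-1$. We also have
$$1-\varepsilon+\varepsilon\tau\le e^\lambda\tau^\gamma\beta.$$
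This is immediate if $\lambda=\lambda_*$. In the other case, note that $\gamma x+\ln(1-\varepsilon+\varepsilon e^{-x})$ has second derivative at most $1/4$ and has its minimum $\ln\beta$ at $x=\lambda_*n\ln2$. At $x=\lambda n\ln2$ it therefore exceeds the minimum by at most $\lambda^2n^2/8\le\lambda$.

Lemmas 13 and 17 now give $1\le4^{\lambda C}e^{5\lambda k}\tau^{\gamma k}$. That is, $2C\ge k(\gamma n-5\log e)$. ∎

*Proof of Lemma 17.* Take a relaxed strategy. By Naimark dilation with a common ancilla, we may assume that its measurements are projective. We drop the indices $x,y$, and use $\Gamma$ and $s_0$ as in Lemma 16.

Put $S_t=\sqrt{1-\lambda}\,(\sigma/t)^{\lambda/2}$. Since $(1-\lambda)\int t^{-\lambda}E_t\,dt=\rho^{1-\lambda}$, we have $\phi=\Gamma((S_tE_t)_t)$. Integrating one eigenvalue at a time gives
$$\int(S_t-I)_+^2\,dt=\frac{(1-\lambda)^{1/\lambda-1}\lambda^2}{2-\lambda}\,\sigma\le\lambda^2\sigma,$$
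$$\int\operatorname{Tr}(S_t^2-\tau I)_+\,dt=(1-\lambda)^{1/\lambda-1}\lambda\,\tau^{1-1/\lambda}\le\lambda\tau^{1-1/\lambda}.$$
Let $G_t=S_t-(S_t-I)_+\le I$. The first integral and the inequality $\Gamma(\xi+\xi')\le(1+\lambda)(\Gamma(\xi)+\Gamma(\xi')/\lambda)$ give
$$\phi\le(1+\lambda)(\phi'+\lambda s_0),\qquad\text{where }\ \phi'=\int\operatorname{Tr}(G_tPG_tE_t)\,dt\le1.\tag8$$

*The protocol.* From $y$ alone, Bob defines
$$F_t=(G_t^2-\tau I)_+,\qquad M'_{z,t}=\mathbf 1[M_zF_tM_z>\lambda^2\tau/\Lambda]\le M_z,\qquad N_{z,t}=G_tM'_{z,t}G_t.$$
Then $\sum_zN_{z,t}\le I$. Let $\Pi_t$ project onto the support of this sum. Its rank is at most $\Lambda\operatorname{Tr}F_t/(\lambda^2\tau)$. So $\Pi_t=0$ for $t>\tau^{-1/\lambda}$, and $\int\operatorname{Tr}\Pi_t\,dt\le\Lambda\tau^{-1/\lambda}/\lambda$.

Run Lemma 15 with $2c'$ bits, so that $\alpha\ge1-\lambda/2\ge1/(1+\lambda)$. Bob measures with any completion of $\{N_{z,t}\}_z$ to a POVM. (If $\Pi_t=0$ for almost all $t$, he answers arbitrarily.) His success probability $s$ on the given input satisfies
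$$(1+\lambda)s\ge\int\sum_{z\in f(x,y)}\operatorname{Tr}(N_{z,t}E_t)\,dt.\tag9$$

*The comparison.* Suppose $|f(x,y)|\le\Lambda$, and fix $t$. Write $P=P'+P''$ with $P'=\sum_{z\in f(x,y)}M'_{z,t}$. Each term $F^{1/2}(M_z-M'_z)F^{1/2}$ has norm at most $\lambda^2\tau/\Lambda$, so $\|F^{1/2}P''\|\le\lambda\sqrt\tau$. Also $\|F\|\le1-\tau$ and $G^2\le\tau I+F$.

Let $V=\sqrt\tau P'+P''$. For a unit vector $\psi$, put $a=\|P'\psi\|$ and $b=\|P''\psi\|$, so that $a^2+b^2\le1$. Then
$$\|GV\psi\|^2\le\tau(\tau a^2+b^2)+\big(\sqrt{\tau(1-\tau)}\,a+\lambda\sqrt\tau\,b\big)^2\le\tau(1+2\lambda).$$
Hence $GPG-(1-\tau)GP'G=GV^2G\le\tau(1+2\lambda)I$. With (9), this gives
$$\phi'\le(1+2\lambda)\big(\tau+(1-\tau)s\big).$$
The same holds when $f(x,y)=\mathcal Z$, because then $s=1$.

Insert this in (8) and average over $\mu$. Both $\mathbb Es$ and $\mathbb Es_0$ are at most $\mathrm{suc}_{c'}(f,\mu)$. We obtain the claim with the factor $(1+\lambda)(1+3\lambda)\le e^{4\lambda}$. ∎

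### 4.2 The worst-case threshold

*Proof of Theorem 4.* Put $\delta=\zeta/12$, $D=4^{(1-\delta)c}$ and $\lambda=\delta^2/\ln D$. When $c$ is large in terms of $\delta$,
$$\lambda\le\tfrac12,\qquad1-D^{-\lambda}-3\lambda\ge\delta^2(1-\delta).$$

We claim that no relaxed strategy has $\phi_{xy}>1-\delta^2(\varepsilon-6\delta)$ for all $x,y$. Suppose one does. We may take its states to be positive definite. By item 2 of Lemma 16, Bob's randomly rotated measurement errs on $\rho_x$ with probability at most $2\delta^2$, for every $x$ and $y$.

Fix one input $y_0$, and define $\Pi_t$ and $m=m_x$ using $\sigma_{y_0}$. Item 3 gives $m\ge1-\varepsilon+4\delta$. Alice knows the state
$$\rho'_x=\frac1m\int\Pi_tE_t\Pi_t\,dt\le\frac Dm\,\sigma_{y_0}.$$
She prepares it for Bob by the rejection sampling of [JRS08]. On a shared purification of $\sigma_{y_0}$, she has a measurement that succeeds with probability $m/D$ and leaves Bob with $\rho'_x$. She tries $4^{c-1}$ copies and sends the index of a success. This fails with probability at most $\exp(-\delta4^{\delta c})$, which is at most $\delta$ for large $c$.

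The unit vectors $E$ and $E'/\sqrt m$ from the proof of Lemma 16 purify $\rho_x$ and $\rho'_x$, and their inner product is $\sqrt m$. Split this inner product using $\bar P_{xy}$ and $I-\bar P_{xy}$. Cauchy–Schwarz gives
$$\sqrt m\le\sqrt{\operatorname{Tr}\bar P_{xy}\rho'_x}+\sqrt2\,\delta.$$
So this protocol uses $c-1$ qubits and succeeds on every input with probability at least $m-3\delta-\delta\ge1-\varepsilon$. That contradicts the definition of $c$ and proves the claim.

The achievable vectors $(\phi_{xy})$ form a convex set, by direct sums. Separation therefore gives a $\mu$ with $\Phi_\lambda(f,\mu)\le1-\delta^2(\varepsilon-6\delta)$. By Lemma 13, the success probability under $\mu^k$ is at most
$$\exp\Big(\delta^2k\Big(\frac{\varepsilon-12\delta}{1-\delta}-\varepsilon+6\delta\Big)\Big)\le e^{-4\delta^3k}=e^{-\zeta^3k/432}.\qquad∎$$

## 5 Proof of optimality and the counterexample

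In this section we prove Theorem 5. The single-instance lower bounds come from the following lemma, which we prove at the end.

**Lemma 18.** *Let $a$ be a random variable, and let $v(a)$ be a function of it that is uniform on $\mathbb F_2^n$. Let $\rho_a\le K\sigma$ be states. Let $H$ be an independent uniformly random function from $\mathbb F_2^n$ to a finite set $\Sigma$. Measure $\rho_a$ with a POVM depending on $H$, obtaining $z\in\mathcal Z$. Then $(a,z,H(v(a)))$ is within total variation distance*
$$O\Big(\sqrt{K2^{-n}\log(2|\mathcal Z|)}\Big)$$
*of $(a,z,U)$, where $U\in\Sigma$ is uniform and independent.*

For the upper bounds we use Lemma 15 with a pure state. Suppose Alice knows a unit vector $\varphi$, and Bob knows a nonzero projector $\Pi$ of rank at most $R$. Suppose also that Bob's measurement is always correct on a unit vector $\Psi$, so that its accepting operator is at least $|\Psi\rangle\langle\Psi|$. Take $T=1$, $\Pi_t=\Pi$ for $t<1$, and $\lceil\log R\rceil+4$ bits. Then $\alpha\ge7/8$, and after the cutoff the protocol succeeds with probability at least
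$$\tfrac34\,|\langle\Psi|\Pi|\varphi\rangle|^2.\tag{10}$$

**A test for interference.** Both relations use the following test. Its use of random phases is borrowed from [BKVV20].

Fix $r$ and a nonempty set $S\subseteq\mathbb F_2^r$. Alice has an affine map $a:\mathbb F_2^r\to\mathbb F_2^n$. Bob has functions $h_j:\mathbb F_2^n\to\mathbb F_2$ for $j\in\mathbb F_2^r$. The promise is that $j\mapsto h_j(a(j))$ is affine. Bob must output $(u,z)\in\mathbb F_2^r\times\mathbb F_2^n$ such that the affine function
$$\chi(j)=u\cdot j+z\cdot a(j)+h_j(a(j))$$
has its linear part in $S$. Whenever a promise fails, every output is valid.

Bob passes with certainty if he holds
$$|\psi_a\rangle=\sum_j\omega_j|j,a(j)\rangle,\qquad\omega_j=(2^r|S|)^{-1/2}\sum_{s\in S}(-1)^{s\cdot j}.$$
He multiplies $|j,v\rangle$ by $(-1)^{h_j(v)}$ and measures in the Hadamard basis. The amplitude of $(u,z)$ is proportional to $\sum_j\omega_j(-1)^{\chi(j)}$, which vanishes unless the linear part of $\chi$ lies in $S$.

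Below, we first fix $r$, then take $n$ large, and then take $k$ large. Constants in $O(k)$ may depend on $r$ but not on $n$. We write $\Psi=\bigotimes_{i\le k}\psi_{a_i}$.

*Proof of Theorem 5(1).* Choose $\gamma'$ with $\gamma<\gamma'<\min\{\kappa\gamma,\varepsilon\}$. Choose a dyadic rational $\varepsilon'\in(\varepsilon,\min\{\kappa\varepsilon,1\})$ with $\beta(\gamma',\varepsilon')>\beta(\gamma,\varepsilon)$. Let $f$ be the test above, with $|S|/2^r=1-\varepsilon'$ and with $a$ restricted to linear maps.

*One instance.* Take a protocol with at most $n/2-\log n$ qubits, and choose $a$ and all the $h_j$ uniformly. For $j\ne0$, the point $a(j)$ is uniform. Fix all functions other than $h_j$, and apply Lemma 18 with $K=2^n/n^2$. It shows that resampling $h_j(a(j))$ changes the joint law of
$$\big(a,\ \text{output},\ (h_{j'}(a(j')))_{j'}\big)$$
by $o(1)$. Resampling contracts total variation distance, so doing it for all $j\ne0$ also changes the law by $o(1)$.

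The promise has positive probability, independent of $n$. In the resampled experiment, conditioned on the promise, the linear part of $\chi$ is uniform. So the protocol succeeds with probability at most $1-\varepsilon'+o(1)$ given the promise. Hence $c>n/2-\log n$.

*Many instances.* The state $\psi_a$ has weight $1-\varepsilon'$ on $|0,0\rangle$. Let $\Pi$ project onto the basis states in which at most $\gamma'k$ coordinates differ from $|0,0\rangle$. Its rank is at most $2^{k+(n+r)\gamma'k}$.

Use (10) with $\varphi=\Pi\Psi/\|\Pi\Psi\|$. The cost is $\gamma'kn/2+O(k)\le\kappa\gamma kc$ qubits. On every input the success probability is at least
$$\tfrac34\Pr[\mathrm{Bin}(k,\varepsilon')\le\gamma'k]\ge\beta^k.$$
Taking $\gamma'\in(\varepsilon',\kappa\varepsilon)$ instead gives success probability at least $2/3$ with at most $\kappa\varepsilon kc$ qubits. ∎

The same choice of $\gamma'$ and $\varepsilon'$ makes the example of Section 1.1 precise. Give Alice $\bot$ with probability $1-\varepsilon'$ and a uniform $n$-bit string otherwise, and ask Bob to output her input. By Fact 11 the distributional complexity is $n/2-O(1)$. Sending up to $\gamma'k$ strings and their positions shows that the leading term of Theorem 3 is optimal.

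*Proof of Theorem 5(2).* Take $n$ even and $S=\{0\}$, so that $\psi_a$ is a uniform superposition. Allow all affine maps $a$.

In addition to the $h_j$, Bob receives a standard basis vector $j^*\in\mathbb F_2^r$, a string $w\in\mathbb F_2^{n/2}$, and functions $\ell_j:\mathbb F_2^n\to\{1,\dots,1000\}$. We add two promises:

- (P1) $w$ is the first half of $a(j^*)$.
- (P2) The label $\ell_j(a(j))$ is the same for all $j$.

Bob must pass the test and also output the common label $b$. Given $\psi_a$, he can first measure the label without disturbing the state, so he again succeeds with certainty. Set
$$\delta=2^{-r}/8,\qquad\varepsilon=1-\delta/50,\qquad\gamma=\kappa=1-\delta/2.$$

*One instance.* Take a protocol with at most $n/2-\log n$ qubits. Choose $a$, $j^*$ and all the functions uniformly, and let $w$ satisfy (P1). We first show that, for a sufficiently large constant $r$ and large $n$,
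$$\Pr[b=\ell_{j^*}(a(j^*))]\le1/500.\tag{11}$$

Let $B$ be Bob's quantum register after the message. Fact 11 gives $\mathsf I(a:B)\le n$. The values of $a$ at the $r$ basis vectors are independent. So, if $v$ is the second half of $a(j^*)$, the chain rule gives $\mathsf I(v:B\mid j^*,w)\le n/r$.

By Markov's inequality, the conditional states of $B$ satisfy $\mathsf S(\rho_{j^*wv}\|\rho_{j^*w})\le n/\sqrt r$ except with probability $r^{-1/2}$. Apply Fact 10 to these states with $\eta=r^{-1/4}$, and replace the exceptional ones by $\rho_{j^*w}$. For large $r$ and $n$, all the new states are at most $2^{n/4}\rho_{j^*w}$. The replacement changes probabilities by at most $2r^{-1/8}$.

Now fix $j^*$, $w$ and the other functions, and apply Lemma 18 to the random function $\ell_{j^*}(w,\cdot)$ on $n/2$ bits. The probability in (11) is at most $1/1000+2r^{-1/8}+o(1)$, as required.

Next, for $j\ne j^*$ the point $a(j)$ is uniform given $j^*$ and $w$. As in part 1, Lemma 18 lets us resample all the pairs $(h_j(a(j)),\ell_j(a(j)))$ with $j\ne j^*$, at a cost of $o(1)$.

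In the resampled experiment, the promises have the same positive constant probability whatever the values of $a$, $j^*$, the output and the pair at $j^*$. Conditioned on these values and on the promises, the linear part of $\chi$ is uniform. By (11), the success probability given the promises is at most
$$2^{-r}/500+o(1)<2^{-r}/400=1-\varepsilon.$$
Thus $c>n/2-\log n$.

*Many instances.* The players toss a shared coin and run one of two protocols.

- Bob takes $\Pi$ to project onto the basis states $\bigotimes_i|j_i,v_i\rangle$ in which at least $2\delta k$ coordinates have $j_i=j_i^*$ and $v_i$ beginning with $w_i$. Its rank is at most $2^{(1-\delta)kn+O(k)}$. They use (10) with $\varphi=\Psi$.
- They skip a uniformly random set of $\lceil\delta k\rceil$ coordinates, where Bob answers arbitrarily. They transmit the states of the remaining coordinates using (10) with $\Pi=I$.

Suppose (P1) holds in at least half of the coordinates. When $\Psi$ is measured in the standard basis, each such coordinate meets the condition in the first protocol independently with probability $2^{-r}=8\delta$. Hence $\langle\Psi|\Pi|\Psi\rangle\to1$ as $k$ grows, and the first protocol succeeds with probability at least $1/2$.

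Otherwise (P1) fails in at least half of the coordinates. The skipped set then lies among these with probability at least $3^{-\lceil\delta k\rceil}$, and every answer is valid there. In both cases the overall success probability is at least $3^{-\delta k}/8$.

Since $\gamma^{-\gamma}\le e^{1-\gamma}$, we have $\beta\le(e/25)^{\delta/2}<3^{-\delta}$. So the worst-case success probability exceeds $\beta^k$ for large $k$. The cost is $(1-\delta)kn/2+O(k)$ qubits. This is at most $\kappa\gamma kc$ for large $n$, because $\kappa\gamma>1-\delta$. ∎

*Proof of Lemma 18.* The distance equals $\mathbb E\,g(a,z,H(v(a)))$ for some function $g$ with $|g|\le1$ and mean zero in its last argument. Replace $\sigma$ by $\frac12(\sigma+\mathbb E\rho_a)$ and restrict to its support. Put
$$X_{v,z}=\sum_{a:\,v(a)=v}\Pr[a]\,g(a,z,H(v))\,\sigma^{-1/2}\rho_a\sigma^{-1/2},$$
and let $X_v$ be the same sum with $g$ replaced by $1$. Then $\|X_v\|\le2K/2^n$ and $\sum_vX_v\le2I$.

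Since $-X_v\le X_{v,z}\le X_v$, we can write $X_{v,z}=X_v^{1/2}YX_v^{1/2}$ with $Y$ Hermitian and $\|Y\|\le1$. Hence $X_{v,z}^2\le\|X_v\|X_v$, and $\|\sum_vX_{v,z}^2\|\le4K/2^n$.

Let $p$ be the least even integer that is at least $\log(2|\mathcal Z|)$, and let $1/p+1/q=1$. Define
$$A_{v,z}=\sigma^{1/(2p)}X_{v,z}\sigma^{1/(2p)},\qquad B_z=\sigma^{1/(2q)}M^H_z\sigma^{1/(2q)},$$
where $M^H$ is the POVM. By Hölder's inequality and Fact 8,
$$\sum_z\operatorname{Tr}B_z^q\le1,\qquad\Big\|\sum_vA_{v,z}^2\Big\|_{p/2}\le\Big\|\sum_vX_{v,z}\sigma^{1/p}X_{v,z}\Big\|_p\le\frac{4K}{2^n}.$$
For fixed $z$, the matrices $A_{v,z}$ are independent and have mean zero. By Hölder's inequality and Fact 9, the distance is
$$\mathbb E_H\sum_z\operatorname{Tr}\Big(B_z\sum_vA_{v,z}\Big)\le\Big(\sum_z\mathbb E_H\Big\|\sum_vA_{v,z}\Big\|_p^p\Big)^{1/p}\le8\sqrt{pK/2^n}.\qquad∎$$
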